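\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fil}{Fil}

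\title{On pronilpotent Galois groups as abstract groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the maximal pronilpotent Galois groups of the number fields of a given degree fall into finitely many isomorphism classes of abstract groups. As topological groups, they are known to determine the field. For odd $p$, we classify up to abstract isomorphism the maximal pro-$p$ Galois groups of global fields not containing $\mu_p$, and those of number fields containing $\mu_p$. In particular, two conjectures of Koymans and Pagano hold for the underlying abstract groups.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context of the problem}

Let $K$ be a global field. Write $G_K(p)$ for the maximal pro-$p$ quotient of its absolute Galois group, and $G_K^{\nil}=\prod_p G_K(p)$ for the maximal pronilpotent quotient. We are interested in how much these groups remember about $K$.

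By the theorem of Neukirch and Uchida \cite{Neu,Uch}, a number field is determined by its absolute Galois group. Sa\"idi and Tamagawa \cite{ST} showed that the maximal $3$-step solvable quotient suffices. The abelianization does not suffice \cite{Ona,AS}. Neither does the maximal nilpotent quotient of class $2$: Koymans and Pagano \cite{KP} proved that it is the same for the five fields
\begin{equation}\label{eqFive}
\Q(\sqrt{-11}),\quad \Q(\sqrt{-19}),\quad \Q(\sqrt{-43}),\quad \Q(\sqrt{-67}),\quad \Q(\sqrt{-163}).
\end{equation}
They asked what happens for arbitrary global fields and in arbitrary nilpotency class. They conjectured that the fields \eqref{eqFive} have isomorphic groups $G_K^{\nil}$ \cite[Conjecture 1.6]{KP}. They also conjectured that $G_K(p)$ is the same for all imaginary quadratic fields of class number prime to $p$, provided that $2$ is inert if $p=2$, and that $K\otimes\Q_3\not\simeq\Q_3(\mu_3)$ if $p=3$ \cite[Conjecture 1.7]{KP}. However, it is shown in the recent preprint \cite{ProP} that the topological group $G_K^{\nil}$ determines the number field $K$. So the first conjecture is false as stated.

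All these statements concern \emph{continuous} isomorphisms. For finitely generated profinite groups continuity is automatic \cite{NS}. In general it is not \cite{Kie,BN}, and the groups above are not finitely generated. This leaves the following question: does the group law of $G_K^{\nil}$ alone determine $K$, or do the predictions of Koymans and Pagano hold once the topology is forgotten? We know of no earlier result on this question beyond nilpotency class $2$.

We show that the second alternative holds, and that it holds far beyond the fields considered in \cite{KP}. The abstract group $G_K(p)$ depends only on roots of unity and on a few completions of $K$. Class groups and units play no role. Our isomorphisms are built with an ultrafilter, and we make no claim about the conjectures in their original topological form.

\subsection{Notation and conventions}\label{subNotation}

Throughout, $p$ is a prime and global fields have characteristic different from $p$. Number fields lie in a fixed algebraic closure $\overline\Q$. For a field $k$, we write $\Gamma_k$ for its absolute Galois group and $w(k)$ for the number of roots of unity of $p$-power order in $k$. We put $\mu=\mu_{p^\infty}$, written additively, and we abbreviate $G_K=G_K(p)$. For number fields containing $\mu_p$, we identify $\mu_p$ with $\F_p$ by means of one fixed root of unity in $\overline\Q$.

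Homomorphisms of profinite groups are continuous unless they are called \emph{abstract}. Finite quotients are quotients by open subgroups. Cochains are continuous and normalized. We put $H^i(G)=H^i(G,\F_p)$. If $P$ is a quotient of $G$, we regard $H^1(P)$ as a subspace of $H^1(G)$.

Let $\kappa:G_K\to\Z_p^\times$ be the cyclotomic character if $\mu_p\subseteq K$, and its projection to $1+p\Z_p$ otherwise. Its image $C_K$ is open in $\Z_p^\times$. For odd $p$ we have $C_K=1+w(K(\mu_p))\Z_p$.

A place $v$ of $K$ is \emph{special} if $\mu_p\subseteq K_v$ and $K_v\not\simeq\mathbb C$. It is \emph{tame} if it is special, finite and does not divide $p$. We write $D_v\subseteq G_K$ for a decomposition group above $v$. We use the following standard facts \cite[Chapters III and VII--X]{NSW}.

\begin{itemize}
\item[(F1)] The group $D_v$ is the maximal pro-$p$ quotient of $\Gamma_{K_v}$. It is free if $v$ is not special. If $v$ is special, then $H^2(D_v,\mu_p)\subseteq H^2(D_v,\mu)\subseteq\Br K_v$, so the local invariant $\inv_v$ is injective on these groups.

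If $v$ is special and finite, $D_v$ is a Demushkin group with dualizing module $\mu$. Hence any isomorphism between two such groups respects $\kappa$. The rank of $D_v$ is $2$ if $v$ is tame and $[K_v:\Q_p]+2$ if $v\mid p$. The torsion subgroup of $D_v^{\mathrm{ab}}$ has order $w(K_v)$. For odd $p$, these two numbers determine $D_v$.

\item[(F2)] If $v$ is tame, then $D_v=\tau^{\Z_p}\rtimes\sigma^{\Z_p}$, where $\sigma$ is a Frobenius element and $\sigma\tau\sigma^{-1}=\tau^{\kappa(\sigma)}$. The inertia group $\tau^{\Z_p}$ is the kernel of $\kappa|_{D_v}$. For $a\in\Z_p^\times$ and $c\in\Z_p$, the automorphism
\[
\theta_{a,c}:\quad \tau\mapsto\tau^a,\qquad \sigma\mapsto\sigma\tau^c
\]
acts on $H^2(D_v,\mu)=H^1(\sigma^{\Z_p},\Hom(\tau^{\Z_p},\mu))$ as multiplication by $a$. The cup product of a ramified class in $H^1(D_v)$ with a nonzero unramified class in $H^1(D_v,\mu_p)$ is nonzero.

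\item[(F3)] The map $H^2(G_K)\to\bigoplus_vH^2(D_v)$ is injective, with cokernel of dimension at most $1$. The group $H^1(G_K)$ surjects onto $\prod_{v\in\Sigma}H^1(D_v)$ for every finite set $\Sigma$ of places.

\item[(F4)] Let $K$ be a number field containing $\mu_p$, and let $S$ be a finite set of special places containing all those that are not tame. Let $G_{K,S}$ be the largest quotient of $G_K$ unramified outside $S$. Its cohomology with coefficients in $\F_p$ or $\mu$ is that of the ring $\mathcal O_{K,S}$ of $S$-integers. In particular:
\begin{itemize}
\item[(a)] $H^1(G_{K,S})$ is finite, and $H^3(G_{K,S},\mu)=\bigoplus_{v\text{ real}}H^3(\R,\mu)=0$;
\item[(b)] $\sum_{v\in S}\inv_v$ vanishes on $H^2(G_{K,S},\mu)$;
\item[(c)] if $\Pic\mathcal O_{K,S}=0$, then $H^2(G_{K,S})\to\bigoplus_{v\in S}H^2(D_v)$ is injective.
\end{itemize}
\end{itemize}

Poitou--Tate duality \cite[\S VIII.6]{NSW} will be used in the following form.

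\begin{lem}\label{lemPT}
Let $\Sigma$ be a nonempty finite set of places of $K$ containing those above $p$ and $\infty$. Let $R$ be a finite set of tame places disjoint from $\Sigma$. Let $\eta_v\in H^1(D_v)$, for $v\in\Sigma\cup R$, satisfy
\[
\sum_{v\in\Sigma\cup R}\inv_v(\eta_v\cup\xi)=0
\]
for all $\xi$ in the finite group $H^1(\mathcal O_{K,\Sigma},\mu_p)$. Then there is $\eta\in H^1(G_K)$, unramified outside $\Sigma\cup R$, such that $\eta|_{D_v}-\eta_v$ is zero for $v\in\Sigma$ and unramified for $v\in R$.
\end{lem}

\subsection{Statement of the main theorems}

\begin{mainthm}\label{thmA}
\leavevmode
\begin{enumerate}
\item For every $n$, the groups $G_K^{\nil}$ of the number fields $K$ of degree $n$ fall into finitely many isomorphism classes of abstract groups.
\item If the number field $K$ is not abelian over $\Q$, then $G_K^{\nil}$ is abstractly isomorphic to $G_L^{\nil}$ for infinitely many number fields $L$ of the same degree.
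\item The groups $G_K^{\nil}$ of all imaginary quadratic fields in which $2$ is inert and $3$ is unramified are abstractly isomorphic. This includes the fields \eqref{eqFive}.
\end{enumerate}
\end{mainthm}

Theorem \ref{thmA} follows from two results about a single prime.

\begin{mainthm}\label{thmB}
Let $p$ be odd and let $K$, $L$ be global fields of characteristic different from $p$. Assume either that neither field contains $\mu_p$, or that both are number fields containing $\mu_p$. Then $G_K(p)$ and $G_L(p)$ are abstractly isomorphic if and only if the following two conditions hold.
\begin{enumerate}
\item $w(K(\mu_p))=w(L(\mu_p))$.
\item There is a bijection $v\mapsto v'$ between the special places above $p$ of $K$ and those of $L$, with $[K_v:\Q_p]=[L_{v'}:\Q_p]$ and $w(K_v)=w(L_{v'})$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thmC}
Let $K$, $L$ be number fields having the same intersection $F$ with $\Q(\mu_{2^\infty})$. Suppose that $K\otimes\Q_2\simeq L\otimes\Q_2$ and $K\otimes\R\simeq L\otimes\R$ as $F$-algebras. Then $G_K(2)$ and $G_L(2)$ are abstractly isomorphic.
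\end{mainthm}

The proofs are completed in \S\ref{secMain}. In \S\ref{secGroups} we give a criterion for two pro-$p$ groups to be abstractly isomorphic. It asks for homomorphisms from each group to the finite quotients of the other, with some control on $H^1$. Such homomorphisms are solutions of embedding problems. In \S\ref{secCorr} we match finitely many places and characters of $K$ with those of $L$, which makes these problems locally solvable. In the presence of $\mu_p$ there remains a global obstruction, which we call the defect. In \S\ref{secEmb} we solve the embedding problems when the defect vanishes. The central step is Proposition \ref{propArith}: a character of $K$ that ramifies at a new tame place can be matched with a character of $L$ without creating a defect.

Several ingredients are borrowed. Matching places by a back-and-forth argument comes from the classification of Witt rings of global fields \cite{PSCL} and from \cite{KP}. The defect is a difference of two arithmetic Chern--Simons invariants in the sense of Kim \cite{Kim}. Solving cup product equations by duality and an auxiliary place is the method of \cite[Chapter III, \S2.2]{SerCA} and \cite[\S5]{Ngu}. The deepest input is a theorem of Harpaz and Wittenberg \cite{HW20} on homogeneous spaces, recalled in \S\ref{subBrauer}.

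Here are some direct consequences of Theorems \ref{thmB} and \ref{thmC}.

\begin{cor}\label{corExamples}
The following hold up to abstract isomorphism.
\begin{enumerate}
\item If $p$ is odd and unramified in a number field $K$, then $G_K(p)\simeq G_\Q(p)$. Moreover $G_\Q(3)\simeq G_{\F_2(t)}(3)$.
\item If $K$ is quadratic and $p$ is odd, then $G_K(p)\simeq G_\Q(p)$, unless $p=3$ and $K\otimes\Q_3\simeq\Q_3(\mu_3)$.
\item The group $G_K(2)$ is the same for all imaginary quadratic fields in which $2$ is inert.
\end{enumerate}
In particular, \cite[Conjecture 1.7]{KP} holds for abstract groups, with no assumption on class numbers.
\end{cor}

\begin{proof}
The fields $k$ in 1 and 2 do not contain $\mu_p$, have no special place above $p$, and satisfy $w(k(\mu_p))=p$. For 3, apply Theorem \ref{thmC} with $F=\Q$.
\end{proof}

\section{Abstract isomorphisms of pro-$p$ groups}\label{secGroups}

Let $G$, $G'$ be second countable pro-$p$ groups and let $T:H^1(G')\to H^1(G)$ be a linear isomorphism. Let $U'\subseteq H^1(G')$ be a subspace and put $U=T(U')$. A homomorphism $\psi$ from $G$ to a finite quotient $P$ of $G'$ is said to \emph{follow $T$} if
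\begin{equation}\label{eqFollow}
\psi^*\chi-T\chi\in U\ \text{ for }\chi\in H^1(P),\qquad \psi^*\chi=T\chi\ \text{ for }\chi\in U'\cap H^1(P).
\end{equation}
This property passes to quotients of $P$. We use the same terminology for $T^{-1}$, with $U$ and $U'$ exchanged, and for the identity of $H^1(G)$, with $U$ on both sides. A homomorphism following $T$, composed with one following $T^{-1}$, follows the identity.

\subsection{A weighted filtration}

\begin{lem}\label{lemFiltration}
Let $\theta$ be an abstract endomorphism of $G$. Suppose that for every $x\in G$ and every finite quotient $\pi:G\to Q$, there is $\rho:G\to Q$ following the identity with $\rho(x)=\pi(\theta(x))$. Then $\theta$ is bijective.
\end{lem}

\begin{proof}
Let $I$ be the augmentation ideal of $\F_p[[G]]$. The quotient $I/\overline{I^2}$ is the Pontryagin dual of $H^1(G)$. Let $J\subseteq I$ be the preimage of the annihilator of $U$. It is a closed two-sided ideal. Give weight $3$ to the elements of $J$ and weight $2$ to the other elements of $I$. For $n\ge2$, let $\Fil^n$ be the closed span of the products of elements of $I$ of total weight at least $n$. Put
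\[
G(n)=\{x\in G: x-1\in\Fil^n\}.
\]
These are closed normal subgroups and $G(2)=G$. Their intersection is trivial, because $\Fil^{3m}\subseteq\overline{I^m}$.

Let $\rho:G\to Q$ follow the identity, and extend $\rho$ and $\pi$ to the group algebras. Dualizing \eqref{eqFollow} gives
\[
(\rho-\pi)(J)\subseteq\pi(I)^2,\qquad (\rho-\pi)(I)\subseteq\pi(J).
\]
So $\rho-\pi$ raises the weight of a single factor by at least one, and $\rho$ does not lower it. From
\[
(\rho-\pi)(a_1\cdots a_m)=\sum_i\rho(a_1\cdots a_{i-1})\,(\rho-\pi)(a_i)\,\pi(a_{i+1}\cdots a_m)
\]
we get $(\rho-\pi)(\Fil^n)\subseteq\pi(\Fil^{n+1})$.

Let $x\in G(n)$. Applying this to $x-1$, with $\rho$ as in the hypothesis, gives $\pi(\theta(x)-x)\in\pi(\Fil^{n+1})$ for every $\pi$. Since $\Fil^{n+1}$ is closed, we obtain
\begin{equation}\label{eqUnip}
\theta(x)\in xG(n+1)\quad\text{for all }x\in G(n).
\end{equation}
Hence $\theta$ is injective and maps $G(n)$ into itself.

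Let $y\in G$. Put $x_2=1$ and $x_{n+1}=x_n\theta(x_n)^{-1}y$. By \eqref{eqUnip} and induction, $\theta(x_n)^{-1}y\in G(n)$. The compact sets $x_nG(n)$ therefore decrease, and have a common point $x$. Then $\theta(x)\in\theta(x_n)G(n)=yG(n)$ for all $n$, so $\theta(x)=y$.
\end{proof}

\subsection{A criterion}

\begin{prop}\label{propCriterion}
Suppose that every finite quotient of $G'$ receives a homomorphism from $G$ following $T$, and that every finite quotient of $G$ receives a homomorphism from $G'$ following $T^{-1}$. Then $G$ and $G'$ are abstractly isomorphic.
\end{prop}

\begin{proof}
Write $G'=\varprojlim P_n$ along a sequence of finite quotients, and choose $\psi_n:G\to P_n$ following $T$. Fix a nonprincipal ultrafilter on $\mathbb N$. For $x\in G$, let $\alpha(x)\in G'$ be the element whose image in each $P_m$ is the limit, along the ultrafilter, of the images of $\psi_n(x)$ for $n\ge m$. Then $\alpha$ is an abstract homomorphism. For each $x$ and each finite quotient $P$ of $G'$, some homomorphism $G\to P$ following $T$ agrees with $\alpha$ at $x$. Define $\alpha':G'\to G$ in the same way.

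Let $x\in G$ and let $Q$ be a finite quotient of $G$. Choose $\psi':G'\to Q$ following $T^{-1}$ and agreeing with $\alpha'$ at $\alpha(x)$. It factors through a finite quotient $P$ of $G'$. Choose $\psi:G\to P$ following $T$ and agreeing with $\alpha$ at $x$. Then $\psi'\psi$ follows the identity and agrees with $\alpha'\alpha$ at $x$. By Lemma \ref{lemFiltration}, $\alpha'\alpha$ is bijective. By symmetry so is $\alpha\alpha'$. Hence $\alpha$ is bijective.
\end{proof}

\begin{rmk}\label{rmkClass}
The maps $\alpha$ and $\alpha'$ respect the closed lower central series. Property \eqref{eqUnip} passes to the quotients by its terms. So $\alpha$ induces an abstract isomorphism between the maximal nilpotent quotients of each class $c$. This refinement applies to the isomorphisms constructed for Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.
\end{rmk}

\section{Correspondences between two global fields}\label{secCorr}

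From here to the end of \S\ref{subConstruction}, $K$ and $L$ are global fields with $C_K=C_L=C$. We are in one of two cases.
\begin{itemize}
\item \emph{Case I:} neither field contains $\mu_p$.
\item \emph{Case II:} both are number fields containing $\mu_p$.
\end{itemize}

\subsection{Local matchings}

\begin{defn}
Let $B=C\times(\Z/p)^m$. Let $\varphi:G_K\to B$ and $\varphi':G_L\to B$ be surjections with first component $\kappa$. In Case II, $B$ acts on $\mu$ through $C$.

A \emph{matching} of a special place $v$ of $K$ with a special place $v'$ of $L$ is an isomorphism $\iota_v:D_v\to D_{v'}$ between decomposition groups above them, such that $\varphi'\iota_v=\varphi|_{D_v}$. In Case II we also require $\inv_v\circ\,\iota_v^*=\inv_{v'}$ on $H^2(D_{v'},\mu)$.

A \emph{correspondence} consists of $(B,\varphi,\varphi')$, finite sets $S$, $S'$ of special places of $K$, $L$, a bijection $v\mapsto v'$ from $S$ to $S'$, and a matching $\iota_v$ for each $v\in S$. The set $S$ must contain the special places that are not tame, and the tame places where $\varphi$ ramifies. The same is required of $S'$ and $\varphi'$.
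\end{defn}

\begin{lem}\label{lemTame}
Let $v$ be a tame place of $K$ where $\varphi$ is unramified, let $\sigma\in D_v$ be a Frobenius element, and put $b=\varphi(\sigma)$.
\begin{enumerate}
\item The sets $b^{1+p^j\Z_p}$, $j\ge1$, are open in $B$.
\item Let $v'$ be a tame place of $L$ where $\varphi'$ is unramified, with a Frobenius element $\sigma'$ such that $\varphi'(\sigma')^u=b$ for some $u\in1+p\Z_p$. Then there is a matching of $v$ with $v'$ sending $\sigma$ to $\sigma'^u$.
\item There are infinitely many such $v'$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $b$ has infinite order, and $B$ has an open subgroup isomorphic to $\Z_p$. This gives 1. Since $\kappa(\sigma)=\kappa(\sigma'^u)$, there is an isomorphism $D_v\to D_{v'}$ with $\sigma\mapsto\sigma'^u$ and $\tau\mapsto\tau'$. In Case II, compose it with a suitable $\theta_{a,0}$ to make it preserve the invariant. This gives 2. Part 3 follows from 1 and Chebotarev's theorem, since $L(\mu_p)/L$ has degree prime to $p$.
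\end{proof}

\subsection{The defect}

Consider a correspondence in Case II, and a cocycle $f\in Z^3(B,\mu)$. By (F4)(a) there are $2$-cochains $g$ on $G_{K,S}$ and $g'$ on $G_{L,S'}$ with $dg=\varphi^*f$ and $dg'=\varphi'^*f$. For $v\in S$, the cochain $g-\iota_v^*g'$ on $D_v$ is a cocycle. We put
\begin{equation}\label{eqDefect}
\delta(f)=\sum_{v\in S}\inv_v(g-\iota_v^*g').
\end{equation}
By (F4)(b) for $K$ and for $L$, this does not depend on $g$ and $g'$. If $f=dh$, we may take $g=\varphi^*h$ and $g'=\varphi'^*h$, and then $\delta(f)=0$. We obtain a homomorphism $\delta:H^3(B,\mu)\to\Q/\Z$, the \emph{defect}. We also apply it to classes in $H^3(B)$, through $\F_p=\mu_p\subseteq\mu$.

\begin{defn}
In Case II, a correspondence is \emph{admissible} if $\delta=0$ and $\Pic\mathcal O_{K,S}=\Pic\mathcal O_{L,S'}=0$. In Case I, every correspondence is called admissible.
\end{defn}

These notions are symmetric in $K$ and $L$.

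\begin{lem}\label{lemEnlarge}
Keeping $(B,\varphi,\varphi')$ fixed, one can enlarge a correspondence so that $S$ and $S'$ contain any given finite sets of tame places. In Case II, no enlargement with $(B,\varphi,\varphi')$ fixed changes the defect.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{lemTame} and its symmetric version. For the second, compute \eqref{eqDefect} with the old cochains $g$, $g'$. A matching of tame places preserves inertia, by (F2). So at a new place the cocycle $g-\iota_v^*g'$ factors through the unramified quotient $\Z_p$ of $D_v$, and its class is zero.
\end{proof}

\subsection{Some computations with cochains}

In this subsection we are in Case II.

\begin{lem}\label{lemConj}
Let $\varphi:G\to B$ be a homomorphism, let $f\in Z^3(B,\mu)$, and let $g$ be a $2$-cochain on $G$ with $dg=\varphi^*f$. Let $\gamma\in G$ act trivially on $\mu$, and put $b=\varphi(\gamma)$. Then $(x,y)\mapsto g(\gamma^{-1}x\gamma,\gamma^{-1}y\gamma)-g(x,y)$ is cohomologous to $\varphi^*(i_bf)$, where
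\[
(i_bf)(x,y)=f(b,x,y)-f(x,b,y)+f(x,y,b).
\]
\end{lem}

\begin{proof}
Write $x^\gamma=\gamma^{-1}x\gamma$. On $n$-cochains, the standard homotopy
\[
(hu)(x_1,\dots,x_{n-1})=\sum_{j=0}^{n-1}(-1)^ju(x_1,\dots,x_j,\gamma,x_{j+1}^\gamma,\dots,x_{n-1}^\gamma)
\]
satisfies $u(x_1^\gamma,\dots,x_n^\gamma)-u(x_1,\dots,x_n)=(dhu+hdu)(x_1,\dots,x_n)$. Take $u=g$ and use that $B$ is abelian.
\end{proof}

Let $B_1=B\times\Z/p$ and let $\pi\in H^1(B_1)$ be the second projection. Let $\beta$ and $\beta_1$ be the Bockstein operators on $H^*(B_1)$ attached to $\Z/p^2$ and to $\mu_{p^2}$, respectively.

\begin{lem}\label{lemGenerators}
The group $H^3(B_1,\mu)$ is generated by the images of $H^3(B,\mu)$, of $\pi\cup H^2(B)$ and of $\pi\cup\beta_1\pi$.
\end{lem}

\begin{proof}
It is the direct sum of $H^3(B,\mu)$ and the kernel of restriction to $B$. That kernel is killed by the index $p$, so it lies in the image of $H^3(B_1)$. The classes $\beta_1\pi$ and $\beta\pi$ have the same restriction to the factor $\Z/p$. Hence $1,\pi,\beta_1\pi,\pi\cup\beta_1\pi$ restrict to a basis of $H^{\le3}(\Z/p)$, and the K\"unneth formula gives
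\[
H^3(B_1)=H^3(B)+\pi\cup H^2(B)+\beta_1\pi\cup H^1(B)+\F_p\,(\pi\cup\beta_1\pi).
\]
For $a\in H^1(B)$ we have $\beta_1(\pi\cup a)=\beta_1\pi\cup a-\pi\cup\beta a$. The image of $\beta_1$ dies in $H^3(B_1,\mu)$, so the third summand is redundant.
\end{proof}

\begin{lem}\label{lemTwist}
Consider a correspondence with group $B_1$ and maps $(\varphi,\eta)$, $(\varphi',\eta')$. Let $v\in S$ be a tame place where $\varphi$ is unramified and $\eta$ is ramified. For $t\in\Z$, replacing $\iota_v$ by $\iota_v\theta_{1,pt}$ gives another correspondence. Its defect on $H^3(B,\mu)$ and on $\pi\cup H^2(B)$ is independent of $t$. Its defect on $\pi\cup\beta_1\pi$ vanishes for some $t$.
\end{lem}

\begin{proof}
Put $\theta=\theta_{1,pt}$. It preserves $\varphi|_{D_v}$ and $\eta|_{D_v}$, and acts trivially on $H^2(D_v,\mu)$. So $\iota_v\theta$ is a matching. Let $f\in Z^3(B_1,\mu)$ and write its pullback to $D_v$ as $dh$. Then $\iota_v^*g'-h$ is a cocycle, whose class is fixed by $\theta$. Therefore $\delta(f)$ changes by $\inv_v(h-\theta^*h)$.

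The group $\varphi(D_v)\simeq\Z_p$ has cohomological dimension $1$. If $f$ comes from $B$, we can thus take $h$ to factor through $\varphi$. If $f=\pi\cup c$ with $c\in Z^2(B,\F_p)$, we can take $h=-\eta\cup k$ with $k$ factoring through $\varphi$. In both cases $\theta^*h=h$.

Now let $f=\pi\cup d(s\circ\pi)$, where $s:\mu_p\to\mu_{p^2}$ is a normalized set-theoretic section of multiplication by $p$. It represents $\pi\cup\beta_1\pi$. By Kummer theory, there is $\tilde\eta\in Z^1(D_v,\mu_{p^2})$ with $p\tilde\eta=\eta$. We can take $h=-\eta\cup(s\circ\eta-\tilde\eta)$, so that
\[
h-\theta^*h=-\eta\cup(\theta^*\tilde\eta-\tilde\eta).
\]
Here $\theta^*\tilde\eta-\tilde\eta$ is the unramified character sending $\sigma$ to $t\eta(\tau)$. By (F2), the change in $\delta(f)$ takes every value in $\frac1p\Z/\Z$ as $t$ varies. Since $\delta(f)\in\frac1p\Z/\Z$, the lemma follows.
\end{proof}

\subsection{Existence of an admissible correspondence}

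\begin{prop}\label{propStart}
Under conditions 1 and 2 of Theorem \ref{thmB}, or under the hypotheses of Theorem \ref{thmC}, we have $C_K=C_L$, and there is an admissible correspondence with $B=C$.
\end{prop}

\begin{proof}
By Lemma \ref{lemEnlarge}, it suffices to match the special places that are not tame, with zero defect in Case II.

Let $p$ be odd. Condition 1 says that $C_K=C_L$. Condition 2 and (F1) give isomorphisms $D_v\to D_{v'}$ respecting $\kappa$. This settles Case I. In Case II such an isomorphism multiplies the invariant by a unit, which we must correct. Choose a minimal presentation $D_v=\Phi/N$, with $\Phi$ free pro-$p$ and $N$ normally generated by one element $r$. Let $a\in\Z_p^\times$. By Labute \cite[Theorem 2]{Lab}, two relations in $\Phi$ defining the same Demushkin group differ by an automorphism of $\Phi$. So some automorphism of $\Phi$ sends $r$ to $r^a$. It induces an automorphism of $D_v$, and acts as multiplication by $a$ on $\Hom(N,\mu)^\Phi$. By transgression, it acts in the same way on the quotient $H^2(D_v,\mu)$ of this group. Hence matchings exist. The defect is zero because $C\simeq\Z_p$ and so $H^3(C,\mu)=0$.

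Let $p=2$. Then $C_K=C_L=\Gal(F(\mu)/F)$. The hypotheses pair the $2$-adic and real places of $K$ with those of $L$, with $F$-isomorphisms $L_{v'}\simeq K_v$. Choose embeddings $e,e':\overline\Q\to\overline{K_v}$ extending $K\to K_v$ and $L\to L_{v'}\simeq K_v$. Then $e'=e\gamma$ with $\gamma\in\Gamma_F$. As $\Gamma_L$ surjects onto $C$, we may choose $e'$ so that $\gamma$ fixes $\mu$. The two embeddings identify both $D_v$ and $D_{v'}$ with the maximal pro-$2$ quotient of $\Gamma_{K_v}$, and they agree on $\mu$. This gives a matching $\iota_v$, which becomes $x\mapsto\gamma^{-1}x\gamma$ in $G_F$.

Let $f\in Z^3(C,\mu)$. By (F4)(a), $f$ becomes a coboundary $dg_0$ on the largest quotient of $G_F$ unramified outside $2$ and $\infty$. Take for $g$ and $g'$ the pullbacks of $g_0$. Since $\gamma$ maps to $1$ in $C$ and $i_1f=0$, Lemma \ref{lemConj} shows that every term of \eqref{eqDefect} vanishes.
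\end{proof}

\section{Embedding problems}\label{secEmb}

Fix an admissible correspondence. Let $P_0=B/B^p$, and let $\varphi_0:G_K\to P_0$ and $\varphi_0':G_L\to P_0$ be induced by $\varphi$ and $\varphi'$. This section proves the following result.

\begin{prop}\label{propLift}
Let $P$ be a finite quotient of $G_L$ through which $\varphi'_0$ factors. Let $x_1,\dots,x_r$ be elements of $N=\Ker(P\to P_0)$, and let $\Sigma_0$ be a finite set of places of $K$. Then there are a homomorphism $\psi:G_K\to P$ lifting $\varphi_0$, and distinct tame places $v_1,\dots,v_r\notin\Sigma_0$, such that $\psi$ maps the inertia group at $v_i$ onto a conjugate of $\langle x_i\rangle$.
\end{prop}

Observe first that $\varphi_0|_{D_v}$ lifts to $P$ for every $v$. If $v\in S$, use $\iota_v$. If $v\notin S$ is special, there is an unramified lift. If $v$ is not special, $D_v$ is free.

Call a tame place $v$ \emph{auxiliary} if $\varphi_0(D_v)=1$ and $K_v$ contains $\mu_{|P|}$. There are infinitely many auxiliary places. At such a place, $D_v^{\mathrm{ab}}/|P|$ is free over $\Z/|P|$ with basis $\sigma,\tau$. Hence for $x\in N$ the assignment
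\begin{equation}\label{eqAux}
\tau\mapsto x,\qquad\sigma\mapsto1
\end{equation}
defines a lift of $\varphi_0|_{D_v}$.

\subsection{Fields without roots of unity}

In Case I we use the method of Scholz and Reichardt, in the form with local conditions due to Neukirch \cite[\S IX.5]{NSW}. We include the short argument, since the next lemma is needed again later.

\begin{lem}\label{lemPrescribe}
Suppose that $\mu_p\not\subseteq K$. Let $\Sigma$ be as in Lemma \ref{lemPT}, let $\eta_v\in H^1(D_v)$ for $v\in\Sigma$, and let $O\subseteq G_K$ be a nonempty open set. There are infinitely many tame places $v_0\notin\Sigma$, with a Frobenius element in $O$, for which some $\eta\in H^1(G_K)$ restricts to $\eta_v$ for all $v\in\Sigma$, is ramified at $v_0$, and is unramified outside $\Sigma\cup\{v_0\}$.
\end{lem}

\begin{proof}
We may assume that $O$ is a fibre of $G_K\to\Gal(M/K)$ for a finite $p$-extension $M$. Put $X=H^1(\mathcal O_{K,\Sigma},\mu_p)$. The group $\Gal(M(\mu_p)/K)$ has a normal subgroup of order prime to $p$ with no nonzero invariants on $\mu_p$. So its $H^1$ with coefficients in $\mu_p$ vanishes, and $X$ injects into $\Hom(\Gamma_{M(\mu_p)},\mu_p)$. Thus every homomorphism $X\to\mu_p$ is evaluation at an element of $\Gamma_{M(\mu_p)}$.

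Fix an isomorphism $\lambda:\mu_p\to\frac1p\Z/\Z$. By the above and Chebotarev's theorem, there are infinitely many tame $v_0$ with a Frobenius element $\sigma\in\Gamma_{K(\mu_p)}$ mapping into $O$ and satisfying
\[
\lambda(\xi(\sigma))=-\sum_{v\in\Sigma}\inv_v(\eta_v\cup\xi)\quad\text{for all }\xi\in X.
\]
By (F2), the left side equals $\inv_{v_0}(\eta_{v_0}\cup\xi)$ for a suitable ramified $\eta_{v_0}$. Apply Lemma \ref{lemPT} with $R=\{v_0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propLift} in Case I]
Choose distinct auxiliary places $v_i\notin\Sigma_0$, and let $\psi_{v_i}$ be given by \eqref{eqAux} with $x=x_i$. Factor $P\to P_0$ into central extensions with kernel $\Z/p$, and let $Q^+\to Q$ be one of them. Suppose that $\psi:G_K\to Q$ lifts $\varphi_0$, and that each $\psi|_{D_v}$ has a lift $\psi_v:D_v\to P$, equal to the chosen one at the $v_i$. We may take $\psi_v$ unramified for almost all $v$. We construct a homomorphism to $Q^+$ with the same properties.

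By (F3), $\psi$ has a lift $\tilde\psi$ to $Q^+$. Choose $\Sigma$ as in Lemma \ref{lemPT}, containing the $v_i$ and the places where $\tilde\psi$ ramifies. For $v\in\Sigma$, the image of $\psi_v$ in $Q^+$ is $\tilde\psi|_{D_v}\cdot\eta_v$ for some $\eta_v\in H^1(D_v)$. Apply Lemma \ref{lemPrescribe} with $O=\Ker\psi\cap\kappa^{-1}(1+|P|\Z_p)$, and put $\psi^+=\tilde\psi\cdot\eta$.

At $v\in\Sigma$, the map $\psi_v$ lifts $\psi^+|_{D_v}$. Outside $\Sigma\cup\{v_0\}$, the map $\psi^+$ is unramified, so it lifts locally. The place $v_0$ is auxiliary and $\psi^+(D_{v_0})$ lies in the kernel $\Z/p$. Hence $\psi^+|_{D_{v_0}}$ lifts to a cyclic subgroup of $P$. This completes the induction.
\end{proof}

\subsection{Computation of the Brauer--Manin pairing}\label{subBrauer}

We are now in Case II. Embed $P$ in $\SL_n(K)$, and let $V$ be the twist of $\SL_n/N$ by $\varphi_0$. It is a homogeneous space of $\SL_n$ with geometric stabilizer $N$. Its fundamental group is $E=P\times_{P_0}\Gamma_K$. For a field $k\supseteq K$, the $\SL_n(k)$-orbits on $V(k)$ correspond bijectively to the $N$-conjugacy classes of lifts $\Gamma_k\to P$ of $\varphi_0$. See \cite{PS} and \cite{HW23} for this dictionary.

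The universal cover $\SL_{n,\overline K}$ has only constant units and has trivial Picard and Brauer groups. Hence $\Br V=H^2(E,\overline K^\times)$, and evaluation at a point is pullback along the corresponding section.

We use the following theorem of Harpaz and Wittenberg \cite[Th\'eor\`eme B]{HW20}.

\begin{thm}\label{thmHW}
Let $V$ be a homogeneous space of $\SL_n$ over a number field $K$, with finite geometric stabilizer. Suppose that the stabilizer has a filtration with cyclic quotients by normal subgroups stable under the outer Galois action. Then $V(K)$ is dense in the set of points of $\prod_vV(K_v)$ orthogonal to the unramified Brauer group $\Br_{\nr}V$.
\end{thm}

The theorem applies to our $V$: take a chief series of the $p$-group $P$ passing through $N$.

\begin{lem}\label{lemOrth}
Some point of $\prod_vV(K_v)$ is orthogonal to $\Br_{\nr}V$.
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{Choice of the local points.} Tate's theorem \cite[\S6]{SerW} states that $H^2(\Gamma_M,\Q/\Z)=0$ for every number field $M$. By inflation, the same holds for the maximal pro-$p$ quotient, with coefficients $\Q_p/\Z_p$. Apply this to $\Ker\varphi_0'$. We obtain a finite quotient $P_1$ of $G_L$, mapping onto $P$, such that the finite group $H^2(N,\Q_p/\Z_p)$ dies on $N_1=\Ker(P_1\to P_0)$. By Lemma \ref{lemEnlarge}, we may assume that $P_1$ is a quotient of $G_{L,S'}$.

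For $v\in S$, let $t_v:D_v\to P_1$ be $\iota_v$ followed by the projection. For $v\notin S$, let $t_v$ be any unramified lift of $\varphi_0|_{D_v}$ to $P_1$. These define local sections of $E_1=P_1\times_{P_0}\Gamma_K$, hence local points of $V$.

Let $\alpha\in\Br_{\nr}V$. Classes of order prime to $p$ are constant, since $N$ is a $p$-group. So we may assume $\alpha\in H^2(E,\mu)$. Let $\alpha_1$ be its pullback to $E_1$. We must show that $\sum_v\inv_v(t_v^*\alpha_1)=0$.

\textbf{Step 2.} \emph{Reduction to the group $B$.} Put $A=N_1^{\mathrm{ab}}$ and $\hat A=\Hom(A,\mu)$. The Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{eqHS}
H^2(K,\mu)\to\Ker\big(H^2(E_1,\mu)\to H^2(N_1,\mu)\big)\to H^1(K,\hat A).
\end{equation}
By the choice of $P_1$, the class $\alpha_1$ lies in the middle group. Let $\xi\in H^1(K,\hat A)$ be its image. We show that $\xi$ is inflated from $B$, arguing as in Demarche's description of algebraic unramified classes \cite{Dem}.

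Let $K'/K$ be the extension cut out by $\varphi_0$ and $\mu_{|P_1|}$. Its Galois group is a quotient of $B$. For almost all $v$, the class $\alpha$ vanishes on $V(K_v)$. Let $v$ be such a tame place, totally split in $K'$. Over $K_v$ the group $E_1$ becomes $N_1\times\Gamma_{K_v}$, and its sections are the homomorphisms $t:\Gamma_{K_v}\to N_1$. Since $\alpha_1$ vanishes on the trivial section, its value on $t$ is $\pm\bar t\cup\xi_v$, where $\bar t\in H^1(K_v,A)$ is the image of $t$. So $\bar t\cup\xi_v=0$ for all $t$. The classes $\bar t$ generate $H^1(K_v,A)$, because one of $\sigma,\tau$ may be sent to an arbitrary element of $N_1$ and the other to $1$. Local duality gives $\xi_v=0$. By Chebotarev's theorem, the homomorphism $\xi|_{\Gamma_{K'}}$ is zero. We may thus represent $\xi$ by a cocycle on $B$.

\textbf{Step 3.} \emph{Comparison with the defect.} The group $\tilde P=(P_1/[N_1,N_1])\times_{P_0}B$ is an extension of $B$ by $A$. Choose a normalized continuous section $s$, with factor set $e\in Z^2(B,A)$. Write $x=u(x)s(\bar x)$ for $x\in\tilde P$, so that $du=-e$. Put
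\[
f=e\cup\xi\in Z^3(B,\mu),\qquad h=u\cup\xi\in C^2(\tilde P,\mu).
\]
Then $dh=-f$. Let $g$, $g'$ be as in \eqref{eqDefect}. The group $E_1$ maps to $\tilde P$ and to $G_{K,S}$, and $z=h+g$ is a $2$-cocycle on $E_1$.

For $n\in N_1$ and $y\in E_1$ we have $z(y,n)=0$ and $z(n,y)=\xi(y)(n)$. On cocycles vanishing on $N_1\times N_1$, the last map of \eqref{eqHS} is given, up to sign, by $y\mapsto\big(n\mapsto z(n,y)-z(y,y^{-1}ny)\big)$. So it sends $[z]$ to $\pm\xi$. Hence $\alpha_1$ differs from $\pm[z]$ by a constant class. By reciprocity, it suffices to show that $\sum_v\inv_v(t_v^*z)=0$.

For $v\notin S$, the cocycle $t_v^*z$ factors through the unramified quotient, so it contributes nothing. Let $t':G_{L,S'}\to\tilde P$ be the natural map. For $v\in S$ we have $t_v^*z=\iota_v^*t'^*h+g$. On the other hand, $t'^*h+g'$ is a cocycle on $G_{L,S'}$, and its invariants add up to zero by (F4)(b). Subtracting, we find
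\[
\sum_v\inv_v(t_v^*z)=\sum_{v\in S}\inv_v(g-\iota_v^*g')=\delta(f)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propLift} in Case II]
The variety $V$ is geometrically unirational, so $\Br_{\nr}V$ is finite modulo constants. Thus, outside a finite set of places, all its elements are constant on $V(K_v)$. Choose distinct auxiliary places $v_i$ outside this set and outside $\Sigma_0$. In the family of Lemma \ref{lemOrth}, replace the point at $v_i$ by one corresponding to \eqref{eqAux} with $x=x_i$. The new family is still orthogonal to $\Br_{\nr}V$. The $\SL_n(K_{v_i})$-orbits are open, so Theorem \ref{thmHW} gives a rational point lying in the chosen orbit at each $v_i$. The corresponding lift $\Gamma_K\to P$ factors through $G_K$ and has the required properties.
\end{proof}

\section{The main results}\label{secMain}

\subsection{An arithmetic lemma}

\begin{prop}\label{propArith}
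Consider an admissible correspondence and a character $\eta\in H^1(G_K)$. Suppose that the set $R$ of tame places outside $S$ where $\eta$ ramifies is nonempty. Then there are $\eta'\in H^1(G_L)$ and an admissible correspondence with group $B\times\Z/p$, with maps $(\varphi,\eta)$ and $(\varphi',\eta')$, whose set of places of $K$ is $S\cup R$. Moreover, $\eta'$ can be chosen to ramify at a tame place outside any given finite set.
\end{prop}

\begin{proof}
Fix $v_0\in R$ and a Frobenius element $\sigma\in D_{v_0}$, and put $b=\varphi(\sigma)$. By Lemma \ref{lemTame}, match the places of $R\setminus\{v_0\}$ with distinct places outside $S'$, relative to $(B,\varphi,\varphi')$. We will choose a further place $v_0'$, outside the given finite set, and $\eta'$ will ramify there. The maps $(\varphi,\eta)$ and $(\varphi',\eta')$ will then be surjective, because inertia at $v_0$ and $v_0'$ maps onto the factor $\Z/p$.

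In Case I, apply Lemma \ref{lemPrescribe} to $L$, with $O=\varphi'^{-1}(b^{1+p\Z_p})$. Prescribe the character $\eta\circ\iota_v^{-1}$ at $v'$ for each $v\in(S\cup R)\setminus\{v_0\}$, and the zero character at any other place of $\Sigma$. We obtain $v_0'$ and $\eta'$. Lemma \ref{lemTame} gives a matching $\iota_{v_0}$ relative to $B$. Both $\eta$ and $\iota_{v_0}^*\eta'$ are ramified characters of $D_{v_0}$, so they become equal after composing $\iota_{v_0}$ with a suitable $\theta_{a,c}$. This proves Case I.

Assume now that we are in Case II.

\textbf{Step 1.} \emph{A linear form.} Let $N'$ be the kernel of $\varphi':G_{L,S'}\to B$. Let $\mathcal K$ be the space of $1$-cochains $k':G_{L,S'}\to\F_p$ such that $dk'=\varphi'^*c$ for some $c\in Z^2(B,\F_p)$. For $k'\in\mathcal K$ we have
\begin{equation}\label{eqAdditive}
k'(yn)=k'(y)+k'(n)\qquad(y\in G_{L,S'},\ n\in N').
\end{equation}
Hence $k'|_{N'}$ is a homomorphism. It vanishes exactly when $k'$ lies in $\mathcal K_0=\varphi'^*C^1(B,\F_p)$. The quotient $\mathcal K/\mathcal K_0$ is finite, because $H^1(G_{L,S'})$ and $H^2(B)$ are finite. It follows that every linear form on $\mathcal K/\mathcal K_0$ is evaluation at some $n\in N'$.

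Let $k'\in\mathcal K$, with $dk'=\varphi'^*c$. For $v\in S$ we have $\varphi^*c|_{D_v}=d(\iota_v^*k')$. By (F4)(c), $\varphi^*c=dk$ for some $1$-cochain $k$ on $G_{K,S}$. At each matched place, $\iota_v^*k'-k$ is a character of $D_v$.

Let $\nu\in H^1(D_{v_0})$ be the unramified character with $\nu(\sigma)=1$. Put $\epsilon=\inv_{v_0}(\eta\cup\nu)$, which is nonzero by (F2). For $y\in G_{L,S'}$ with $\varphi'(y)=b$, define
\[
\Lambda_y(k')=\big(k'(y)-k(\sigma)\big)\epsilon+\sum_{v\in(S\cup R)\setminus\{v_0\}}\inv_v\big(\eta\cup(\iota_v^*k'-k)\big).
\]
Changing $k$ by $\xi\in H^1(G_{K,S})$ changes this by $-\sum_{v\in S\cup R}\inv_v(\eta\cup\xi)=0$. So $\Lambda_y$ is a well defined linear form on $\mathcal K$. It vanishes on $\mathcal K_0$, as one sees by inflating $k$ and $k'$ from the same cochain on $B$.

\textbf{Step 2.} \emph{Choice of $v_0'$.} By \eqref{eqAdditive}, $\Lambda_{yn}(k')=\Lambda_y(k')+k'(n)\epsilon$ for $n\in N'$. Hence $\Lambda_{y_0}=0$ for some $y_0\in\varphi'^{-1}(b)$. Since $\mathcal K/\mathcal K_0$ is finite, we have $\Lambda_y=0$ for all $y\in\varphi'^{-1}(b)$ close enough to $y_0$.

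By Chebotarev's theorem, choose $v_0'$ with a Frobenius element $\sigma'$ whose image in $G_{L,S'}$ is close to $y_0$. By Lemma \ref{lemTame}, $\varphi'(\sigma')^u=b$ for some $u$ close to $1$, and there is a matching $\iota_{v_0}$ sending $\sigma$ to $\sigma'^u$. The image $y$ of $\sigma'^u$ lies in $\varphi'^{-1}(b)$ and is as close to $y_0$ as we wish. So we may assume $\Lambda_y=0$. The character $\iota_{v_0}^*k'-k$ is unramified, hence equal to $(k'(y)-k(\sigma))\nu$. We have therefore arranged that
\begin{equation}\label{eqLambda}
\sum_{v\in S\cup R}\inv_v\big(\eta\cup(\iota_v^*k'-k)\big)=0\qquad\text{for all }k'\in\mathcal K.
\end{equation}

\textbf{Step 3.} \emph{Construction of $\eta'$.} Let $R'$ be the set of places matched with $R$. Take $k'\in H^1(G_{L,S'})$ and $k=0$ in \eqref{eqLambda}. This is the hypothesis of Lemma \ref{lemPT} for $L$ and the local characters $\eta\circ\iota_v^{-1}$. We obtain $\eta'$, unramified outside $S'\cup R'$, such that $\iota_v^*\eta'-\eta|_{D_v}$ is zero for $v\in S$ and unramified for $v\in R$.

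For $v\in R$ the character $\eta$ is ramified. So we can compose $\iota_v$ with some $\theta_{1,c}$ to get $\iota_v^*\eta'=\eta|_{D_v}$. This does not affect \eqref{eqLambda}, since $k'$ factors through $G_{L,S'}$. We now have a correspondence with group $B_1=B\times\Z/p$, and its Picard groups vanish. Let $\delta_1$ be its defect. By Lemma \ref{lemEnlarge}, $\delta_1$ vanishes on $H^3(B,\mu)$.

\textbf{Step 4.} \emph{The classes $\pi\cup c$.} Let $c\in Z^2(B,\F_p)$ satisfy $\inv_v(\varphi^*c)=0$ for all $v\in S$. By (F4)(c), we can write $\varphi^*c=dk$ on $G_{K,S}$ and $\varphi'^*c=dk'$ on $G_{L,S'}$. Compute $\delta_1(\pi\cup c)$ with $g=-\eta\cup k$ and $g'=-\eta'\cup k'$. The result is the sum \eqref{eqLambda}, so it is zero. By linear algebra, there are $t_v\in\F_p$ such that
\[
\delta_1(\pi\cup c)=\sum_{v\in S}t_v\inv_v(\varphi^*c)\qquad\text{for all }c\in H^2(B).
\]

For $v\in S$, choose $\gamma_v\in G_L$ with image $b_v=(1,t_v)\in B\times\Z/p$. Replace $\iota_v$ by $x\mapsto\gamma_v^{-1}\iota_v(x)\gamma_v$. This is again a matching, because $B_1$ is abelian and $\gamma_v$ fixes $\mu$. By Lemma \ref{lemConj}, $\delta_1(f)$ decreases by $\sum_{v\in S}\inv_v(i_{b_v}f)$. For normalized cocycles, $i_{b_v}f=0$ if $f$ comes from $B$, and $i_{b_v}(\pi\cup c)=t_vc$. The new defect therefore vanishes on $H^3(B,\mu)$ and on $\pi\cup H^2(B)$.

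\textbf{Step 5.} \emph{The last class.} Apply Lemma \ref{lemTwist} at $v_0$, so that the defect also vanishes on $\pi\cup\beta_1\pi$. By Lemma \ref{lemGenerators}, it is then zero.
\end{proof}

\subsection{Construction of the isomorphism}\label{subConstruction}

Together with Proposition \ref{propStart}, the next theorem proves Theorem \ref{thmC} and the sufficiency of the conditions in Theorem \ref{thmB}.

\begin{thm}\label{thmKey}
If there is an admissible correspondence between $K$ and $L$, then $G_K$ and $G_L$ are abstractly isomorphic.
\end{thm}

\begin{proof}
A \emph{stage} consists of an admissible correspondence and a linear isomorphism $T:W'\to W$ between finite subspaces of $H^1(G_L)$ and $H^1(G_K)$. We require that $W'$ contain $U'=\varphi'^*H^1(B)$ and that $T\varphi'^*=\varphi^*$. A second stage, written with the index $1$, \emph{extends} the first if
\begin{equation}\label{eqExtend}
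W'\subseteq W_1',\qquad T_1|_{W'}=T,\qquad U_1'\cap W'=U'.
\end{equation}
This relation is transitive, and it is unchanged when the roles of $K$ and $L$ are exchanged. The given correspondence defines a first stage, with $W'=U'$.

Consider a stage and a finite quotient $P$ of $G_L$. Enlarge $P$ so that $W'\subseteq H^1(P)$. Then $\varphi_0'$ factors through $P$. Since $H^1(G_K)$ is infinite, we may extend $T$ injectively and assume $W'=H^1(P)$. Let $\chi_1,\dots,\chi_r$ be a basis of a complement of $U'$ in $H^1(P)$. Choose $x_1,\dots,x_r\in\Ker(P\to P_0)$ with $\chi_i(x_i)=1$ and $\chi_i(x_j)=0$ for $i\ne j$.

Apply Proposition \ref{propLift}, with $\Sigma_0$ containing $S$ and all places where an element of $W$ ramifies. We obtain $\psi:G_K\to P$, with $\psi^*=T$ on $U'$, and places $v_1,\dots,v_r$. Put
\[
\eta_i=\psi^*\chi_i-T\chi_i.
\]
Then $\eta_i$ is ramified at $v_j$ if and only if $i=j$. So Proposition \ref{propArith} can be applied to $\eta_1,\dots,\eta_r$ in turn: when $\eta_i$ is treated, the place $v_i$ has not yet been added to $S$. Choose each $\eta_i'$ to be ramified at a place where $\eta_1',\dots,\eta_{i-1}'$ and all elements of $W'$ are unramified.

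The $\eta_i$ are independent modulo $W$, and the $\eta'_i$ are independent modulo $W'$. Setting $T_1\eta_i'=\eta_i$ therefore defines an extension of the stage, with
\[
W_1'=H^1(P)\oplus\langle\eta_1',\dots,\eta_r'\rangle,\qquad U_1'=U'\oplus\langle\eta_1',\dots,\eta_r'\rangle.
\]
By construction, $\psi$ satisfies \eqref{eqFollow} with respect to $T_1$ and $U_1'$. By \eqref{eqExtend}, it continues to do so at every later stage.

Repeat this construction, alternating the roles of $K$ and $L$, along cofinal sequences of finite quotients of $G_L$ and $G_K$. The union of the stages gives a linear isomorphism $H^1(G_L)\to H^1(G_K)$ and a subspace of $H^1(G_L)$, the union of the spaces $U'$. They satisfy the hypotheses of Proposition \ref{propCriterion}.
\end{proof}

\subsection{Necessity of the conditions}

To finish the proof of Theorem \ref{thmB}, we use a pro-$p$ version of Neukirch's characterization of decomposition groups \cite{Neu}.

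\begin{lem}\label{lemNeukirch}
Let $p$ be odd and let $K$ be a global field. The maximal closed Demushkin subgroups of $G_K$ are the decomposition groups above special places. Their conjugacy classes correspond bijectively to the special places of $K$.
\end{lem}

\begin{proof}
Let $H\subseteq G_K$ be a closed Demushkin subgroup. Let $\Sigma$ be the set of places $\tilde v$ of the maximal pro-$p$ extension of $K$ such that $H^2(H\cap D_{\tilde v})\ne0$. Subgroups of infinite index in a Demushkin group are free. So $\tilde v\in\Sigma$ if and only if $\tilde v$ lies above a special place and $H\cap D_{\tilde v}$ is open in $D_{\tilde v}$.

Apply (F3) to the open subgroups of $G_K$ containing $H$. A nonzero class in $H^2(H)$ comes from one of them. On each smaller one, it is nonzero at a nonempty finite set of places. The inverse limit of these sets is nonempty, so $\Sigma\ne\varnothing$.

Suppose that $\Sigma$ has three distinct elements. They restrict to distinct places of the fixed field of some open subgroup $H_0\subseteq H$. Passing to the limit in (F3) gives $\dim H^2(H_0)\ge2$. This is impossible, as $H_0$ is a Demushkin group. So $\Sigma$ has at most two elements. Since $p$ is odd, $H$ fixes them, and thus $H\subseteq D_{\tilde v}$ for $\tilde v\in\Sigma$.

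Finally, distinct places $\tilde v_1,\tilde v_2$ above special places remain distinct in some finite subextension $M$. By (F3), some character of $G_M$ is nonzero on $G_M\cap D_{\tilde v_1}$ and zero on $G_M\cap D_{\tilde v_2}$. So $D_{\tilde v_1}\not\subseteq D_{\tilde v_2}$. Both assertions follow.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmB}]
An abstract homomorphism from a finitely generated pro-$p$ group to a profinite group is continuous. This is a theorem of Serre, and a special case of \cite{NS}. So an abstract isomorphism $G_K\to G_L$ and its inverse both preserve closed Demushkin subgroups. By Lemma \ref{lemNeukirch}, we get a bijection $v\mapsto v'$ between special places with $D_v\simeq D_{v'}$ as profinite groups.

By (F1), this bijection preserves tame places, the degrees of the places above $p$, and the numbers $w(K_v)$. This gives condition 2. It also gives condition 1, because by Chebotarev's theorem $w(K(\mu_p))$ is the minimum of $w(K_v)$ over the tame places.
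\end{proof}

\subsection{Pronilpotent groups}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $G_K^{\nil}=\prod_pG_K(p)$, we can work one prime at a time. Let $K$ have degree $n$. If $p>n+1$, no $p$-adic completion of $K$ contains $\mu_p$, and $w(K(\mu_p))=p$. Then $G_K(p)$ is abstractly isomorphic to $G_\Q(p)$, by Theorem \ref{thmB}.

For $p\le n+1$, put $F_p=K\cap\Q(\mu_{p^\infty})$. By Theorems \ref{thmB} and \ref{thmC}, the abstract group $G_K(p)$ is determined by $F_p$ and the $F_p$-algebras $K\otimes\Q_p$ and $K\otimes\R$. The field $\Q(\mu_{p^\infty})$ has finitely many subfields of degree at most $n$. A local field of characteristic zero has finitely many extensions of bounded degree. So these data take finitely many values, which proves 1.

For 2, let $\Omega$ be the compositum of the fields $\Q(\mu_{p^\infty})$ with $p\le n+1$, and put $K_0=K\cap\Omega$. Then $K\ne K_0$. Write $K=K_0[X]/(f)$ with $f$ monic. Let $\mathfrak q$ be a prime of $K_0$ of residue characteristic greater than $n+1$. By weak approximation, choose a monic $f_{\mathfrak q}\in K_0[X]$ of the same degree, Eisenstein at $\mathfrak q$ and close to $f$ at all places above $\infty$ and the primes $p\le n+1$. Let $L$ be generated over $K_0$ by a root of $f_{\mathfrak q}$.

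By Krasner's lemma, $L$ and $K$ have isomorphic completions over these places, as $K_0$-algebras. Since $L/K_0$ is totally ramified at $\mathfrak q$, we have $L\cap\Omega=K_0$. So $K$ and $L$ have the same data as above, and $G_L^{\nil}$ is abstractly isomorphic to $G_K^{\nil}$. Varying $\mathfrak q$ gives infinitely many such fields $L$.

Part 3 follows from parts 2 and 3 of Corollary \ref{corExamples}.
\end{proof}

\begin{rmk}
Two points of the classification remain open. We do not know whether, for odd $p$, a field containing $\mu_p$ and a field not containing it can have abstractly isomorphic groups $G_K(p)$. For $p=2$, Theorem \ref{thmC} gives only a sufficient condition.
\end{rmk}

\end{document}
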